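\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Meromorphic inner functions with bounded derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The real sequences which occur as the set $\{\Theta=1\}$ for a meromorphic inner function $\Theta$ with bounded derivative are characterized. This answers a question that goes back to de Branges. In particular, every separated two-sided sequence with comparable adjacent gaps occurs. The proofs rest on a description of the associated Clark measures.
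\end{abstract}

\section{Introduction}

Let $\C_+$ be the upper half-plane. An inner function $\Theta$ in $\C_+$ is called meromorphic if it extends meromorphically to the whole plane. Its spectrum is the set
$$
\Lambda(\Theta):=\{x\in\R:\ \Theta(x)=1\}.
$$
By a sequence we always mean an infinite set $\Lambda\subset\R$ without finite accumulation points. The gaps of $\Lambda$ are the connected components of $\R\setminus\Lambda$. We write $d_\la:=\dist(\la,\Lambda\setminus\{\la\})$ for $\la\in\Lambda$. The sequence is separated if $\inf d_\la>0$, and two-sided if it is unbounded above and below. Every sequence is the spectrum of many meromorphic inner functions, and we ask whether one of them has bounded derivative on the line.

\begin{defn}
Given a sequence $\Lambda$, let
$$
D(\Lambda):=\inf\left\{\|\Theta'\|_{L^\infty(\R)}:\ \Theta \text{ is a meromorphic inner function and } \Lambda(\Theta)=\Lambda\right\}.
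$$
The sequence $\Lambda$ is called admissible if $D(\Lambda)<\infty$.
\end{defn}

\noindent
Admissible sequences are separated. Lemma 16 in the book of L. de Branges \cite{dB} amounts to the converse statement. In 2011 A. Baranov found that the converse is false, since $\N=\{1,2,\dots\}$ is not admissible. This opened the problem of describing the admissible sequences; see \cite{R} and \cite{PR}. Boundedness of $\Theta'$ is equivalent to boundedness of differentiation on the model space of $\Theta$ (\cite{D}). Inner functions with this property are used in the study of Toeplitz kernels and spectral gaps (\cite{MP1}, \cite{MiP}).

Several partial results are known. N. Makarov and A. Poltoratski \cite{MP2} proved that separated sequences with uniformly bounded gaps are admissible, and another sufficient condition is due to Baranov \cite[Lemma 5.2]{Ba}. The most complete results we know of are those of R. Rupam \cite{R}. She considered separated two-sided sequences $\{\la_n\}$ whose gap lengths satisfy $\Delta_{n+1}\asymp\Delta_n$, and proved that they are admissible if
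$$
\frac{\log|\la_n|}{\log\log\Delta_n}\lesssim\Delta_n\lesssim\log|\la_n|\qquad\text{or if}\qquad \Delta_n\gtrsim\log^2|\la_n| .
$$
She also treated lacunary unions of clusters of bounded cardinality, and extended Baranov's counterexample. Comparable gaps which are smaller than these two ranges, lie between them, or oscillate across them are listed in \cite{R} as open cases.

\vspace{11pt}\noindent
In this paper we give a necessary and sufficient condition for admissibility, and we settle all these cases. The main idea comes from the theory of one-component functions. An inner function $\Theta$ is one-component if $\{|\Theta|<C\}$ is connected for some $0<C<1$ (\cite{C}). R. Bessonov \cite{Be}, for inner functions, and C. Bellavita and A. Nicolau \cite{BN}, for bounded functions, showed that the one-component property can be read from the masses of the Clark measure and its Hilbert transform. Their method is to isolate one atom and to identify the Hilbert transform of the remaining measure at that atom with the quotient of the second derivative by the square of the first. We apply this method to boundedness of the derivative. The resulting conditions turn out to be convex in the Clark measure, so the existence of a suitable measure on a given set can be decided by duality.

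\vspace{11pt}\noindent
To state the criterion, consider the rational functions
\begin{equation}\label{eqR}
R(z)=\sum_{\la\in\Lambda}\left(\frac{q_\la}{(z-\la)^2}+\frac{r_\la}{z-\la}\right),\qquad \sum_{\la\in\Lambda} r_\la=0,
\end{equation}
where the coefficients are real and only finitely many are nonzero. The constant term in the Laurent expansion of $R$ at $\la\in\Lambda$ is
\begin{equation}\label{eqp}
p_\la:=\sum_{t\in\Lambda\setminus\{\la\}}\left(\frac{q_t}{(\la-t)^2}+\frac{r_t}{\la-t}\right).
\end{equation}
We say that $R$ is positive on $\Lambda$ if $p_\la\ge0$, $q_\la\ge0$ and $r_\la^2\le4p_\la q_\la$ for every $\la\in\Lambda$. When $\la$ is not a pole, this just means $R(\la)\ge0$.

\begin{theorem}\label{T1}
A sequence $\Lambda$ is admissible if and only if there exists a constant $K>0$ such that
\begin{equation}\label{eqK}
\sum_{\la\in\Lambda}p_\la\le K^2\sum_{\la\in\Lambda}q_\la
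\end{equation}
for every function \eqref{eqR} which is positive on $\Lambda$. The least such constant $K(\Lambda)$ satisfies
$$
K(\Lambda)/3\le D(\Lambda)\le52\,K(\Lambda).
$$
\end{theorem}

\noindent
Theorem \ref{T1} is deduced from a description of Clark measures. Let $\M(\Lambda)$ be the family of functions
\begin{equation}\label{eqm}
m(z)=c+\beta z+\sum_{\la\in\Lambda}w_\la\left(\frac1{\la-z}-\frac{\la}{1+\la^2}\right),
\end{equation}
where $c\in\R$, $\beta\ge0$, $w_\la>0$ and $\sum w_\la/(1+\la^2)<\infty$. By the Herglotz representation, the formula $m=i(1+\Theta)/(1-\Theta)$ gives a bijection between $\M(\Lambda)$ and the meromorphic inner functions with spectrum $\Lambda$. Up to normalization, $\sum w_\la\delta_\la$ is the Clark measure of $\Theta$ on $\R$. We define $F_\la$ and $G_\la$ by the expansion
$$
m(z)=\frac{w_\la}{\la-z}+F_\la+G_\la(z-\la)+O((z-\la)^2),\qquad z\to\la .
$$
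Thus $F_\la$ is the discrete Hilbert transform of the Clark measure at $\la$, and
\begin{equation}\label{eqFG}
F_\la=c+\beta\la-\frac{w_\la\la}{1+\la^2}+\sum_{t\ne\la}w_t\left(\frac1{t-\la}-\frac t{1+t^2}\right),\qquad
G_\la=\beta+\sum_{t\ne\la}\frac{w_t}{(t-\la)^2}.
\end{equation}

\begin{theorem}\label{T2}
Let $\Theta$ be a meromorphic inner function with spectrum $\Lambda$, and let
$$
N_\la:=\max\left\{\frac{1+F_\la^2}{w_\la},\,G_\la\right\},\qquad N(\Theta):=\sup_{\la\in\Lambda}N_\la .
$$
Then $N(\Theta)\le\|\Theta'\|_{L^\infty(\R)}\le26\,N(\Theta)$.
\end{theorem}

\noindent
A particular instance of the balance $F_\la^2\lesssim w_\la$ is implicit in Rupam's treatment of the range $\Delta_n\gtrsim\log^2|\la_n|$.

\vspace{11pt}\noindent
Condition \eqref{eqK} is a testing inequality, and we complement it with conditions which can be checked directly. For a separated sequence $\Lambda$, let
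$$
H(x):=\sum_{\la\in\Lambda}\left(\frac{\la-x}{1+(\la-x)^2}-\frac{\la}{1+\la^2}\right),\qquad x\in\R .
$$
Given $A\ge1$, a gap is called $A$-long if it is unbounded, or if it is more than $A$ times as long as one of the adjacent gaps.

\begin{theorem}\label{T3}
Let $\Lambda$ be a separated sequence.
\begin{enumerate}[label=\alph*)]
\item If $\Lambda$ is admissible, then the oscillations of $H$ on the gaps $J$ of $\Lambda$ satisfy
\begin{equation}\label{eqosc}
\sup_J\ \osc_J H<\infty .
\end{equation}
\item If $H$ is bounded on the union of the $A$-long gaps for some $A\ge1$, then $\Lambda$ is admissible.
\end{enumerate}
\end{theorem}

\noindent
Part \emph{a)} contains the counterexamples of Baranov and Rupam, in which a long gap lies next to a long run of points with bounded spacing. Part \emph{b)} contains the positive results of \cite{MP2} and \cite{R} quoted above. If there are only finitely many $A$-long gaps for some $A$, then \eqref{eqosc} is necessary and sufficient. In particular, comparable gaps require no growth restriction.

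\begin{corollary}\label{C4}
Let $\Lambda$ be a separated sequence whose adjacent bounded gaps have uniformly comparable lengths.
\begin{enumerate}[label=\alph*)]
\item If $\Lambda$ is two-sided, then it is admissible.
\item If $\Lambda$ is not two-sided, then it is admissible if and only if $\sum_{\la\in\Lambda}(1+|\la|)^{-1}<\infty$.
\end{enumerate}
\end{corollary}

\noindent
In the two-sided case the construction gives more, and separation is not needed.

\begin{theorem}\label{T5}
A sequence $\Lambda$ is the spectrum of a one-component meromorphic inner function $\Theta$ if and only if it has no $A$-long gaps for some $A\ge1$. In this case $\Theta$ can be chosen so that
\begin{equation}\label{eqsize}
C^{-1}\le|J|\,|\Theta'(x)|\le C,\qquad x\in J,
\end{equation}
for every gap $J$, where $C$ depends only on $A$.
\end{theorem}

\noindent
The necessity is known (\cite{BD}, \cite{Be}, \cite{BN}). The sufficiency shows that, for such sets of atoms, the Hilbert transform condition of \cite{Be} and \cite{BN} can always be met by a choice of the masses. Perturbations of a measure which already satisfies that condition are studied in \cite{BDHM}.

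Our last two results explain the difference between \eqref{eqosc} and admissibility.

\begin{theorem}\label{T6}
A separated sequence $\Lambda$ satisfies \eqref{eqosc} if and only if there exists an admissible sequence $\Lambda'$ such that $\#(\Lambda\cap I)-\#(\Lambda'\cap I)$ is uniformly bounded over all bounded intervals $I$.
\end{theorem}

\begin{theorem}\label{T7}
Let $0\le\alpha<1$. The sequence $\Lambda_\alpha:=\N\cup\{-2^n,\ -2^n-2^{\alpha n}:\ n\in\N\}$ is admissible if and only if $\alpha\ge1/2$.
\end{theorem}

\noindent
The counting functions of the sequences $\Lambda_\alpha$ differ by at most one. Hence no condition which ignores bounded changes of the counting function, and in particular no density condition, can replace \eqref{eqK}.

Section 2 collects the auxiliary results. Theorems \ref{T1} and \ref{T2} are proved in Section 3. In Section 4 we construct Clark measures with prescribed atoms and obtain Theorem \ref{T3} \emph{b)} and Theorem \ref{T5}. The remaining statements are proved in Section 5.

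\section{Preliminary results}

A meromorphic inner function is the product of a unimodular constant, an exponential $e^{iaz}$ with $a\ge0$, and a Blaschke product whose zeros $z_j=x_j+iy_j$ have no finite accumulation point. On the line we can write $\Theta=e^{i\varphi}$, where $\varphi$ is real analytic and
\begin{equation}\label{eqphi}
|\Theta'(x)|=\varphi'(x)=a+\sum_j\frac{2y_j}{|x-z_j|^2}.
\end{equation}
Evaluating at $x_j$ and differentiating term by term, we get
\begin{equation}\label{eqder}
y_j\ge\frac2{\varphi'(x_j)},\qquad |\varphi''(x)|\le\frac{2\varphi'(x)}{\inf_j|x-z_j|},\qquad |\varphi'''(x)|\le\frac{6\varphi'(x)}{\inf_j|x-z_j|^2}.
\end{equation}
The associated function $m$ satisfies
\begin{equation}\label{eqcot}
m=-\cot(\varphi/2),\qquad \varphi'=\frac{2m'}{1+m^2}\qquad\text{on }\R\setminus\Lambda(\Theta).
\end{equation}

\begin{lemma}\label{L1}
Let $m\in\M(\Lambda)$ and let $R$ be as in \eqref{eqR}. Then
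$$
\sum_{\la}(F_\la r_\la+G_\la q_\la)=\sum_\la w_\la p_\la+\beta\lim_{z\to\infty}z^2R(z).
$$
\end{lemma}
\begin{proof}
Since $\sum r_\la=0$, the limit exists and equals $\sum(q_\la+\la r_\la)$. In particular $p_\la=O(\la^{-2})$, and the series on the right converges absolutely. Insert \eqref{eqFG} in the finite sum on the left. The constant $c$ and the terms $w_tt/(1+t^2)$ are multiplied by $\sum r_\la$ and disappear. What remains of the coefficient of $w_t$ is $p_t$, and the coefficient of $\beta$ is $\sum(q_\la+\la r_\la)$.
\end{proof}

\begin{lemma}\label{L2}
For every sequence $\Lambda$ and every $\la\in\Lambda$ we have $\sum_{t\ne\la}d_t/(t-\la)^2\le9/d_\la$. In particular, $\sum_t d_t/(1+t^2)<\infty$.
\end{lemma}
\begin{proof}
The intervals $(t-d_t/2,t+d_t/2)$, $t\in\Lambda$, are pairwise disjoint. On the one centered at $t\ne\la$ we have $|x-\la|\le3|t-\la|/2$. Hence the sum is at most $\frac94\int_{|s|>d_\la/2}s^{-2}ds=9/d_\la$.
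\end{proof}

\noindent
For a separated sequence $\Lambda$, the function
\begin{equation}\label{eqC}
\mathcal C(z):=\sum_{\la\in\Lambda}\left(\frac1{\la-z-i}-\frac\la{1+\la^2}\right)
\end{equation}
is analytic and has positive imaginary part in $\{\Im z>-1\}$. On the line $\mathcal C=H+iu$, where
$$
u(x):=\sum_{\la\in\Lambda}\frac1{1+(\la-x)^2}
$$
is a bounded function.

\begin{lemma}\label{L3}
If $J$ is a gap of a separated sequence, then
$$
\osc_JH\le\int_Ju\,dx\le\frac53\osc_JH+4\|u\|_\infty .
$$
\end{lemma}
\begin{proof}
We have $H'(x)=\sum_\la((\la-x)^2-1)/(1+(\la-x)^2)^2$. Thus $|H'|\le u$ everywhere, and $H'\ge3u/5$ on the subinterval of $J$ where $\dist(x,\Lambda)\ge2$. The rest of $J$ has length at most $4$.
\end{proof}

\noindent
The Cauchy transform of a positive measure is monotone on each interval free of mass. The next lemma says that for a signed measure this remains true up to errors which can be summed. If $L=(x_0-\ell,x_0+\ell)$ and $0<\tau<1$, we write $\tau L:=[x_0-\tau\ell,x_0+\tau\ell]$ and $\Omega_L:=\{z\in\C_+:|z-x_0|<\ell\}$. We also use the notation $f^\pm:=\max\{\pm f,0\}$ and $\|r\|:=\sum|r_\la|$.

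\begin{lemma}\label{L4}
Let $R(z)=\sum_{\la\in\Lambda}r_\la/(z-\la)$ be a finite sum with real coefficients. There exists a positive measure $\nu$ on $\C_+$, of total mass at most $\|r\|$, with the following property. Let $0<\tau<1$, let $L$ be a bounded open interval with $\Lambda\cap L\subset\tau L$, and put
$$
R_L(z):=R(z)-\sum_{\la\in L}\frac{r_\la}{z-\la},\qquad \varepsilon_L:=\nu(\Omega_L)+\sum_{\la\in L}|r_\la| .
$$
Then, on $\tau L$, the function $R_L$ differs from a monotone function by at most $C(\tau)\varepsilon_L/|L|$.
\end{lemma}
\begin{proof}
For $z=x+iy\in\C_+$ let
$$
U(z):=-\Im R(z)=\sum_\la\frac{r_\la\,y}{|z-\la|^2},\qquad V(z):=\sum_\la\frac{|r_\la|\,y}{|z-\la|^2}.
$$
The functions $U^+$ and $U^-$ are subharmonic and have the harmonic majorant $V$. Their difference is harmonic, so they have the same Riesz measure $\mu$. We use the Riesz decomposition: a subharmonic function with a harmonic majorant equals its least harmonic majorant minus the Green potential of its Riesz measure (\cite[Section 4.5]{Ra}). Since $0\le U^+\le V$, it gives
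$$
\int_{\C_+}\Gamma(z,\zeta)\,d\mu(\zeta)\le V(z),\qquad\text{where}\quad\Gamma(z,\zeta):=\frac12\log\left(1+\frac{4\Im z\Im\zeta}{|z-\zeta|^2}\right).
$$
Take $z=iy$, multiply by $y$ and let $y\to\infty$. By Fatou's lemma, the measure $d\nu(\zeta):=\Im\zeta\,d\mu(\zeta)$ has mass at most $\|r\|/2$.

Now fix $L=(x_0-\ell,x_0+\ell)$. Let $v_+$ and $v_-$ be the least harmonic majorants of $U^+$ and $U^-$ in $\Omega_L$, and let $\Pi$ be the Green potential in $\Omega_L$ of the restriction of $\mu$ to $\Omega_L$. Then $v_\pm=U^\pm+\Pi$. Since $\min\{U^+,U^-\}=0$, we obtain
$$
\min\{v_+,v_-\}=\Pi .
$$
Let $B$ be the disc with center $x_0+i\ell/2$ and radius $\ell/4$. For $\zeta\in\Omega_L$, the mean of $\Gamma(\cdot,\zeta)$ over $B$ is at most $C\Im\zeta/\ell$. Indeed, this holds pointwise if $\Im\zeta\le\ell/8$, and otherwise the mean is bounded by an absolute constant. The Green function of $\Omega_L$ is at most $\Gamma$, so there is $z_0\in B$ with $\Pi(z_0)\le C\nu(\Omega_L)/\ell$. Replacing $R$ by $-R$ if necessary, we may assume that $v_-(z_0)\le C\nu(\Omega_L)/\ell$.

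Let $\tau':=(1+\tau)/2$. Since $0\le v_-\le V$, the function $v_-$ vanishes continuously on $L\setminus\tau L$. Apply Harnack's inequality, together with its boundary version near the two points $x_0\pm\tau'\ell$. We get $v_-(z)\le C(\tau)v_-(z_0)y/\ell$ on the upper semicircle $|z-x_0|=\tau'\ell$. Hence, on this semicircle,
$$
-\Im R_L(z)\ge-v_-(z)-\sum_{\la\in L}\frac{|r_\la|\,y}{|z-\la|^2}\ge-C(\tau)\frac{\varepsilon_L}{\ell^2}\,y .
$$
The function $R_L$ is analytic in $\{|z-x_0|<\ell\}$ and real on $L$. By the Maximum Principle, $\Im R_L(z)\le C(\tau)\varepsilon_Ly/\ell^2$ in the whole half-disc of radius $\tau'\ell$. Dividing by $y$ and letting $y\to0$ gives $R_L'\le C(\tau)\varepsilon_L/\ell^2$ on $\tau L$. Therefore $R_L(x)-C(\tau)\varepsilon_L(x-x_0)/\ell^2$ is nonincreasing on $\tau L$.
\end{proof}

\section{Clark measures and duality}

We first prove Theorem \ref{T2}. As in \cite{Be} and \cite{BN}, one estimate comes from computing the Laurent coefficients of $m$ in terms of derivatives, and the other from separating the nearest atom.

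\begin{proof}[Proof of Theorem \ref{T2}]
Assume that $M:=\sup\varphi'<\infty$. By \eqref{eqder} we have $y_j\ge2/M$, and then \eqref{eqphi} gives $|x-z_j|^{-2}\le M\varphi'(x)/4$ for all $j$ and all real $x$. Using \eqref{eqder} again, we obtain
$$
(\varphi'')^2\le M(\varphi')^3,\qquad|\varphi'''|\le\tfrac32M(\varphi')^2 .
$$
On the other hand, \eqref{eqcot} and the expansion $\cot v=1/v-v/3+O(v^3)$ give
$$
w_\la=\frac2{\varphi'},\qquad F_\la=\frac{\varphi''}{(\varphi')^2},\qquad G_\la=\frac{\varphi'}6+\frac{\varphi'''}{3(\varphi')^2}-\frac{(\varphi'')^2}{2(\varphi')^3},
$$
where the derivatives are evaluated at $\la$. Consequently $(1+F_\la^2)/w_\la\le M/2+M/2$ and $G_\la\le M/6+M/2$. Hence $N(\Theta)\le M$.

Conversely, fix $x\in\R\setminus\Lambda$. Let $\la$ be a point of $\Lambda$ nearest to $x$, and put $s:=x-\la$. For every $t\in\Lambda$ we have $|t-\la|\le2|t-x|$. Since
$$
m(x)+\frac{w_\la}s-F_\la=s\Big(\beta+\sum_{t\ne\la}\frac{w_t}{(t-x)(t-\la)}\Big),\qquad m'(x)=\beta+\sum_t\frac{w_t}{(t-x)^2},
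$$
it follows that
\begin{equation}\label{eqlocal}
\left|m(x)+\frac{w_\la}s-F_\la\right|\le2G_\la|s|,\qquad \frac{w_\la}{s^2}\le m'(x)\le\frac{w_\la}{s^2}+4G_\la .
\end{equation}
If $w_\la\le9N_\la s^2$, then $\varphi'(x)\le2m'(x)\le26N_\la$. If $w_\la>9N_\la s^2$, then
$$
|F_\la|\le\sqrt{N_\la w_\la}\le\frac{w_\la}{3|s|},\qquad 2G_\la|s|\le\frac{2w_\la}{9|s|},
$$
so that $|m(x)|\ge4w_\la/(9|s|)$. Now \eqref{eqcot} and \eqref{eqlocal} give $\varphi'(x)\le8N_\la+81/(8w_\la)\le19N_\la$. In both cases
\begin{equation}\label{equpper}
\varphi'(x)\le26N_\la ,
\end{equation}
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\Theta$ have spectrum $\Lambda$ and $M:=\|\Theta'\|_{L^\infty(\R)}<\infty$, and let $R$ be positive on $\Lambda$. Since $\Lambda$ is unbounded and $R(\la)\ge0$ for all but finitely many $\la$, the limit in Lemma \ref{L1} is nonnegative. Moreover,
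$$
|F_\la r_\la|\le2|F_\la|\sqrt{p_\la q_\la}\le\frac12w_\la p_\la+\frac{2F_\la^2}{w_\la}q_\la .
$$
Thus Lemma \ref{L1} and Theorem \ref{T2} give $\sum w_\la p_\la\le6M\sum q_\la$. Since $w_\la\ge1/M$, inequality \eqref{eqK} holds with $K^2=6M^2$. Hence $K(\Lambda)\le3D(\Lambda)$.

Assume now that \eqref{eqK} holds, and fix $N>K$. Testing with $R(z)=(z-t)^{-2}$, $t\in\Lambda$, shows that $\sum1/(1+\la^2)<\infty$. Let $\M_N$ be the set of $m\in\M(\Lambda)$ such that $\beta=0$ and $w_\la\ge1/N$ for all $\la$. It is convex, and it contains functions with $w_\la\equiv1/N$.

\begin{claim}\label{cl31}
For every finite set $S\subset\Lambda$ there exists $m\in\M_N$ such that $F_\la^2<Nw_\la$ and $G_\la<N$ for all $\la\in S$.
\end{claim}
\begin{proof}
Let $X\subset(\R^3)^S$ be the image of $\M_N$ under the affine map $m\mapsto(w_\la,F_\la,G_\la)_{\la\in S}$. Let $Y\subset(\R^3)^S$ be the open convex set defined by the inequalities in the claim. Suppose that $X\cap Y=\emptyset$. Then there is a nonzero linear functional
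$$
\Psi=\sum_{\la\in S}(-e_\la w_\la+r_\la F_\la+q_\la G_\la)
$$
such that $\sup_Y\Psi\le\inf_X\Psi$. Both sides are finite. We extend $e_\la,r_\la,q_\la$ by zero to $\Lambda\setminus S$.

Since $\Psi$ is bounded above on $Y$, we have $q_\la\ge0$, $e_\la\ge0$, and $r_\la=0$ whenever $e_\la=0$. Maximizing over each triple of coordinates gives
$$
\sup_Y\Psi=N\sum_\la q'_\la,\qquad q'_\la:=q_\la+\frac{r_\la^2}{4e_\la},
$$
where $0/0$ is read as $0$.

Since $\Psi$ is bounded below on $X$ and the constant $c$ in \eqref{eqm} is arbitrary, we have $\sum r_\la=0$. Define $p_\la$ by \eqref{eqp}. By Lemma \ref{L1}, the value of $\Psi$ at the image of $m\in\M_N$ is $\sum_{\la\in\Lambda}w_\la(p_\la-e_\la)$. Any one of the masses can be made arbitrarily large, so $p_\la\ge e_\la$ for every $\la\in\Lambda$. Taking $w_\la\equiv1/N$, we also get $\sum p_\la\ge N^2\sum q'_\la$.

Consider the function \eqref{eqR} with coefficients $q'_\la$ and $r_\la$. Its constant terms satisfy $p'_\la\ge p_\la\ge e_\la\ge0$, and $r_\la^2\le4e_\la q'_\la\le4p'_\la q'_\la$. It is therefore positive on $\Lambda$, and
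$$
N^2\sum q'_\la\le\sum p'_\la\le K^2\sum q'_\la .
$$
This forces $q'_\la\equiv0$. Then $q_\la$, $r_\la$, $p_\la$ and $e_\la$ all vanish, which contradicts $\Psi\ne0$.
\end{proof}

\noindent
Let $S_k$ be finite sets increasing to $\Lambda$, all containing two fixed points $\la_0\ne\la_1$, and let $m_k$ be given by Claim \ref{cl31}. We write
$$
m_k(z)=c_k+\int\frac{1+tz}{t-z}\,d\rho_k(t),\qquad \rho_k:=\sum_\la\frac{w_\la^{(k)}}{1+\la^2}\,\delta_\la .
$$
The bounds on $G_{\la_0}$ and $G_{\la_1}$ show that the measures $\rho_k$ have uniformly bounded mass. The bound on $F_{\la_0}$ then shows that $c_k$ is bounded. Passing to a subsequence, we may assume that $c_k$ converges and that $\rho_k$ converges weakly on the compact space $\Lambda\cup\{\infty\}$. The kernel extends continuously to $t=\infty$ with value $z$. Hence $m_k$ converges locally uniformly in $\C\setminus\Lambda$ to a function $m\in\M(\Lambda)$ with $w_\la\ge1/N$, the mass at infinity giving the term $\beta z$.

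The Laurent coefficients converge as well, so $F_\la^2\le Nw_\la$ and $G_\la\le N$ for every $\la\in\Lambda$. The corresponding inner function has spectrum $\Lambda$ and $N(\Theta)\le2N$. Theorem \ref{T2} gives $D(\Lambda)\le52N$, and we let $N\to K$.
\end{proof}

\section{Clark measures with prescribed atoms}

The results of this section follow from one lemma. It says that a positive density with bounded Hilbert transform can be replaced by masses placed on $\Lambda$ while keeping the Hilbert transform bounded. Obtaining positive weights from an $L^1$ inequality by separation is a familiar device for quadrature formulas; see \cite{MNW}. Here the required inequality comes from Lemma \ref{L4}.

\begin{lemma}\label{L5}
Let $h$ be analytic in $\C_+$ with $|h|\le1$ and $\Im h\ge0$, and let $g$ be the boundary function of $\Im h$. Let $\Lambda$ be a sequence such that
$$
l_\la:=\min\left\{\int_{\la-d_\la/4}^{\la}g\,dx,\ \int_\la^{\la+d_\la/4}g\,dx\right\}>0,\qquad\la\in\Lambda .
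$$
Assume that, for some $A\ge1$, one of the following conditions holds:
\begin{enumerate}[label=(\roman*)]
\item $\Lambda$ has no $A$-long gaps;
\item $\Lambda$ is separated and the integrals of $g$ over the $A$-long gaps are uniformly bounded.
\end{enumerate}
Then there exist $C>0$ and $m\in\M(\Lambda)$, with $\beta=0$, such that
$$
l_\la\le w_\la\le Cd_\la,\qquad|F_\la|\le C,\qquad G_\la\le C/d_\la,\qquad\la\in\Lambda .
$$
In case (i) the constant $C$ depends only on $A$.
\end{lemma}
\begin{proof}
We write ``long'' for ``$A$-long''. Constants may depend on $A$ and, in case (ii), on $\inf d_\la$ and on the bound for the integrals of $g$. Note that $|J|\le Ad_\la$ if $\la$ is an endpoint of a gap $J$ which is not long.

Let $R$ be as in \eqref{eqR} with $q_\la\equiv0$. The main step is the estimate
\begin{equation}\label{eqmain}
\sum_\la l_\la p_\la^+\le C_0\sum_\la d_\la p_\la^-+C_0\|r\|,
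\end{equation}
where $C_0\ge1$ is independent of $R$. Both series converge by Lemma \ref{L2}. On each gap $J$ we remove from $R$ the poles at the endpoints, setting
$$
\widetilde R(x):=\sum_{t\in\Lambda\setminus\overline J}\frac{r_t}{x-t},\qquad x\in J .
$$
The function $g\widetilde R$ is integrable. Indeed, $\widetilde R$ is bounded, $g$ is integrable on an unbounded gap, and elsewhere $\widetilde R(x)=R(x)=O(x^{-2})$ for large $|x|$. Estimate \eqref{eqmain} follows by combining the next three claims.

\begin{claim}
We have $\left|\int_\R g\widetilde R\,dx\right|\lesssim\|r\|$.
\end{claim}
\begin{proof}
Let $E_\la$ be the set of points of the two gaps adjacent to $\la$ whose distance to $\la$ exceeds $d_\la$. Then, for $x\notin\Lambda$,
$$
\widetilde R(x)=\sum_\la r_\la\frac{\mathbf 1_{\{|x-\la|>d_\la\}}}{x-\la}-\sum_\la r_\la\frac{\mathbf 1_{E_\la}(x)}{x-\la}.
$$
Let $J$ be a gap adjacent to $\la$. The integral of $g(x)/|x-\la|$ over $E_\la\cap J$ is at most $\log A$ if $J$ is not long, and at most $d_\la^{-1}\int_Jg\lesssim1$ if $J$ is long. This takes care of the second sum.

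For every $d>0$,
$$
\int_\R\left|\frac{\mathbf 1_{\{|s|>d\}}}s-\frac s{s^2+d^2}\right|ds=2\log2 .
$$
Hence, up to an error $O(\|r\|)$, the integral of the first sum against $g$ equals
$$
\int_\R g(x)\sum_\la r_\la\frac{x-\la}{(x-\la)^2+d_\la^2}\,dx=\pi\sum_\la r_\la\Re h(\la+id_\la).
$$
The last identity follows from the Herglotz representation of $h$ and from $\sum r_\la=0$. Since $|h|\le1$, the claim is proved.
\end{proof}

\begin{claim}
We have $\int_\R g\widetilde R^-dx\lesssim\sum_\la d_\la p_\la^-+\|r\|$.
\end{claim}
\begin{proof}
Let $J=(a,b)$ be a gap which is not long. Let $L$ be the concentric open interval of length $(1+1/A)|J|$, and put $\tau:=A/(A+1)$. Then $\tau L=[a,b]$, and $L$ covers at most one half of each adjacent gap. In the notation of Lemma \ref{L4}, we have $R_L=\widetilde R$ on $J$, and
$$
R_L(a)=p_a+\frac{r_b}{|J|},\qquad R_L(b)=p_b-\frac{r_a}{|J|}.
$$
A monotone function on $[a,b]$ attains its minimum at an endpoint. So Lemma \ref{L4} gives $\widetilde R\ge\min\{p_a,p_b\}-C\varepsilon_L/|J|$ on $J$, and therefore
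$$
\int_Jg\widetilde R^-dx\le A(d_ap_a^-+d_bp_b^-)+C\varepsilon_L .
$$
No point lies in more than two of the intervals $L$, and the same holds for the half-discs $\Omega_L$. Thus $\sum\varepsilon_L\le4\|r\|$.

Now let $J$ be long, so that we are in case (ii). Let $a$ be a finite endpoint of $J$ and $b$ the other endpoint. For $x\in J$,
$$
|\widetilde R(x)-p_a|\le\eta_J:=\frac{|r_b|}{|J|}+\sum_{t\notin\overline J}|r_t|\int_J\frac{ds}{(s-t)^2},
$$
where the first term is omitted if $J$ is unbounded. The gaps not adjacent to $t$ lie in $\{|s-t|\ge d_t\}$, so $\sum_J\eta_J\le4\sum_t|r_t|/d_t\lesssim\|r\|$. Since $\int_Jg\lesssim1\lesssim d_a$, we have $\int_Jg\widetilde R^-dx\lesssim d_ap_a^-+\eta_J$. Summing over all gaps proves the claim.
\end{proof}

\begin{claim}
We have $\sum_\la l_\la p_\la^+\le\int_\R g\widetilde R^+dx+C\|r\|$.
\end{claim}
\begin{proof}
Apply Lemma \ref{L4} with $L=(\la-d_\la/2,\la+d_\la/2)$ and $\tau=1/2$. Since $R_L(\la)=p_\la$, we have $R_L\ge p_\la-C\varepsilon_L/d_\la$ on at least one of the intervals $(\la-d_\la/4,\la)$ and $(\la,\la+d_\la/4)$. Call it $I_\la$, and let $b$ be the neighbour of $\la$ in $\Lambda$ on that side. If there is no such neighbour, the terms involving $b$ are omitted. On $I_\la$ we have $\widetilde R(x)=R_L(x)-r_b/(x-b)$ and $|x-b|\ge3d_\la/4$. Hence
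$$
p_\la^+\le\widetilde R^+(x)+C\,\frac{\varepsilon_L+|r_b|}{d_\la},\qquad x\in I_\la .
$$
Multiply by $g$, integrate over $I_\la$ and sum over $\la$. The intervals $L$ are pairwise disjoint and each $b$ occurs at most twice, so the claim follows.
\end{proof}

\noindent
We now deduce the lemma from \eqref{eqmain}. Let $\mathcal W$ be the convex set of functions \eqref{eqm} with $\beta=0$ and $l_\la\le w_\la\le C_0d_\la$. By Lemma \ref{L2}, any such masses are allowed in \eqref{eqm}, and they satisfy $G_\la\le9C_0/d_\la$.

Fix a finite set $S\subset\Lambda$, and suppose that no $m\in\mathcal W$ has $|F_\la|<2C_0$ for all $\la\in S$. By separation from the open cube, there is a nonzero real vector $r$ supported on $S$ such that
$$
\sum_\la r_\la F_\la\ge2C_0\|r\|,\qquad m\in\mathcal W .
$$
Since $c$ is arbitrary, $\sum r_\la=0$. By Lemma \ref{L1}, the left-hand side equals $\sum w_\la p_\la$. Choosing $w_\la=l_\la$ when $p_\la\ge0$ and $w_\la=C_0d_\la$ when $p_\la<0$, we contradict \eqref{eqmain}.

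So for each finite $S$ there is $m\in\mathcal W$ with $|F_\la|<2C_0$ on $S$. Let $S$ increase to $\Lambda$. The constants $c$ remain bounded, and along a subsequence they converge together with each of the masses. By Lemma \ref{L2} we may use dominated convergence in \eqref{eqFG}. The limit function belongs to $\mathcal W$ and has $|F_\la|\le2C_0$ for every $\la\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} b)]
Let $\mathcal C$ be the function \eqref{eqC}. Since $u$ is bounded, there is $T\ge1$ such that $|\mathcal C|\le T$ on the $A$-long gaps. By Lemma \ref{L3}, the integrals of $u$ over these gaps are uniformly bounded.

Let $\Phi$ be the conformal map of $\C_+$ onto the upper half of the unit disc whose inverse is $v\mapsto2v/(1+v^2)$. It extends to a homeomorphism of the closures with $\Phi(\infty)=i$, and $\Im\Phi$ vanishes only on $[-1,1]$. By compactness, $\Im\Phi$ is bounded below by a positive constant on each half-plane $\{\Im\zeta\ge\epsilon\}$, $\epsilon>0$. Moreover, $\Phi$ extends analytically across $(-1,1)$ and is real there, so $\Im\Phi(\zeta)\lesssim\Im\zeta$ for $\zeta\in\C_+$ with $|\zeta|\le1/2$.

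Take $h:=\Phi(\mathcal C/(2T))$. On the $A$-long gaps we have $g\lesssim u$, so condition (ii) of Lemma \ref{L5} holds. Since $u\ge1/2$ on $[\la-1,\la+1]$, we have $g\gtrsim1$ there, and $l_\la\gtrsim1$ because $\Lambda$ is separated. Lemma \ref{L5} provides $m\in\M(\Lambda)$ with $w_\la\gtrsim1$, $|F_\la|\lesssim1$ and $G_\la\lesssim1$. By Theorem \ref{T2}, $\Lambda$ is admissible.
\end{proof}

\noindent
For Theorem \ref{T5} we need two known facts. Let $\theta$ be an inner function in the unit disc whose only singularity on the unit circle is the point $-1$.
\begin{enumerate}[label=(F\arabic*)]
\item If $|\theta''|\le C|\theta'|^2$ on the rest of the circle and $|\theta'(\xi)|\to\infty$ as $\xi\to-1$ along the circle, then $\theta$ is one-component (\cite{A}; \cite[Corollary 1.6]{BN}).
\item If $\theta$ is one-component, then the points of the circle where $\theta=1$ accumulate at $-1$ from both sides, and adjacent arcs between consecutive points have uniformly comparable lengths (\cite[Theorem 1 and its proof]{Be}; \cite[Theorem 1.7]{BN}).
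\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T5}]
Given $\Theta$ with spectrum $\Lambda$, put $\theta(\zeta):=\Theta(i(1-\zeta)/(1+\zeta))$, so that $\theta(e^{it})=\Theta(\tan(t/2))$. Since $\Lambda$ is infinite, $\theta$ has a singularity at $-1$, and this is its only one on the circle. Clearly $\theta$ is one-component if and only if $\Theta$ is.

Assume that $\Theta$ is one-component. By (F2), $\Lambda=\{\la_n\}_{n\in\mathbb Z}$ with $\la_n=\tan(t_n/2)$, where $t_n$ increases from $-\pi$ to $\pi$ and $t_{n+1}-t_n\asymp t_n-t_{n-1}$. Then $t_{n+1}-t_n\lesssim\min\{\pi-t_{n+1},\pi+t_n\}$, and so $\cos(t_{n+1}/2)\asymp\cos(t_n/2)$. The identity
$$
\la_{n+1}-\la_n=\frac{\sin((t_{n+1}-t_n)/2)}{\cos(t_n/2)\cos(t_{n+1}/2)}
$$
shows that adjacent gaps of $\Lambda$ are comparable.

Conversely, assume that there are no $A$-long gaps. Lemma \ref{L5} with $h\equiv i$ gives $m\in\M(\Lambda)$ with $\beta=0$ and
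\begin{equation}\label{eqgood}
w_\la\asymp d_\la,\qquad|F_\la|\lesssim1,\qquad G_\la\lesssim1/d_\la .
\end{equation}
Let $x$ lie in a gap $J$, let $\la$ be the nearest endpoint and put $s:=x-\la$. Then $|s|\le|J|\asymp d_\la$. By \eqref{equpper} we have $\varphi'(x)\lesssim1/|J|$. By \eqref{eqcot} and \eqref{eqlocal},
$$
\varphi'(x)\ge\frac{2w_\la}{s^2+(w_\la+|F_\la s|+2G_\la s^2)^2}\gtrsim\frac1{|J|}.
$$
This proves \eqref{eqsize}.

Let $z_j$ be a zero of $\Theta$. If $x_j$ lies in the closure of $J$ or of an adjacent gap, then $y_j\gtrsim|J|$ by \eqref{eqder} and \eqref{eqsize}. Otherwise $|x-x_j|\ge|J|/A$. Thus $|x-z_j|\gtrsim|J|$ for all $j$, and \eqref{eqder} gives $|\varphi''|\lesssim(\varphi')^2$ on $\R$. Comparing $J$ with the adjacent gap on the side of the origin, we also see that $|J|\lesssim1+|x|$. Hence $\varphi'(x)\gtrsim1/(1+|x|)$, with a constant depending on $\Lambda$.

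Put $\psi(t):=\varphi(x)$, where $x=\tan(t/2)$. Then
$$
|\theta'(e^{it})|=\psi'(t)=\frac{1+x^2}2\varphi'(x)\gtrsim1+|x|,\qquad
\frac{\psi''(t)}{\psi'(t)^2}=\frac{\varphi''(x)}{\varphi'(x)^2}+\frac{2x}{(1+x^2)\varphi'(x)}=O(1).
$$
Since $|\theta''(e^{it})|\le|\psi''(t)|+\psi'(t)^2+\psi'(t)$, fact (F1) shows that $\theta$ is one-component.
\end{proof}

\section{Counting functions of admissible sequences}

In this section $P_y(x):=y/(\pi(x^2+y^2))$ denotes the Poisson kernel. By Lemma \ref{L3}, condition \eqref{eqosc} is equivalent to
\begin{equation}\label{equ}
\sup_J\int_Ju\,dx<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T6}]
Let $n_\Lambda$ be a step function with unit jumps at the points of $\Lambda$. For any meromorphic inner function and any bounded interval $I$, the numbers $\int_I\varphi'$ and $2\pi\,\#(\Lambda(\Theta)\cap I)$ differ by at most $2\pi$. So we have to show that \eqref{equ} holds if and only if there is $\Theta=e^{i\varphi}$ such that both $\varphi'$ and $f:=\varphi-2\pi n_\Lambda$ are bounded.

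Assume that such a function exists, and put $\delta:=2/\sup\varphi'$. By \eqref{eqder} we have $y_j\ge\delta$, so that $P_\delta*P_{y_j}=P_{y_j+\delta}\le2P_{y_j}$. Now \eqref{eqphi} gives $P_\delta*\varphi'\le2\varphi'$, and therefore
$$
2\pi\sum_\la P_\delta(x-\la)=(P_\delta*\varphi')(x)-(P_\delta*f)'(x)\le2\varphi'(x)-(P_\delta*f)'(x).
$$
On a gap of $\Lambda$ we have $\varphi'=f'$. Hence the integral of the right-hand side over any bounded subinterval of a gap is at most $6\|f\|_\infty$. Since $P_\delta\asymp P_1$, we obtain \eqref{equ}.

Conversely, assume \eqref{equ}. Enumerate the bounded gaps $J_k$ from left to right, and let $\xi_k$ be their midpoints. For $\delta>0$ to be chosen, put $\omega_k(I):=\int_IP_\delta(x-\xi_k)\,dx$. Since $\Lambda$ is separated,
$$
P_\delta(x-\xi_k)\lesssim\frac{\delta}{1+\dist(x,\partial J_k)^2},\qquad x\notin J_k ,
$$
with a constant independent of $\delta$ and $k$. Consequently
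\begin{equation}\label{eqleak}
1-\omega_k(J_k)\lesssim\delta,\qquad\sum_{k:\,J_k\ne J}\omega_k(J)\lesssim\delta\int_Ju\,dx\lesssim\delta
\end{equation}
for every $k$ and every gap $J$. Fix $\delta$ so small that the matrix $(\omega_k(J_j))_{j,k}$ is within $1/3$ of the identity as an operator on $\ell^\infty$. By the Neumann series, there are numbers $\gamma_k\in[1/2,3/2]$ such that the measure $\sum\gamma_k\omega_k$ gives mass exactly $1$ to each bounded gap. By \eqref{eqleak}, it gives finite mass to an unbounded gap. Thus
$$
\sum_k\gamma_k\omega_k(I)=\#(\Lambda\cap I)+O(1),
$$
uniformly over bounded intervals $I$.

It remains to replace $\gamma_k$ by integers. Choose $s_k$ with $s_k-s_{k-1}=\gamma_k$, and set $n_k:=\lfloor s_k\rfloor-\lfloor s_{k-1}\rfloor\in\{0,1,2\}$. The sum of $n_k-\gamma_k$ over any block of consecutive indices has modulus at most $1$. The numbers $\omega_k(I)$ lie in $[0,1]$; they increase while $\xi_k$ is to the left of the midpoint of $I$, and decrease when it is to the right. Summation by parts gives $\sum_k(n_k-\gamma_k)\omega_k(I)=O(1)$, uniformly in $I$.

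Let $\Theta$ be the Blaschke product with a zero of multiplicity $n_k$ at each point $\xi_k+i\delta$. Then $\varphi'(x)=2\pi\sum n_kP_\delta(x-\xi_k)$ is bounded, because the points $\xi_k$ are separated. Moreover $\int_I\varphi'=2\pi\,\#(\Lambda\cap I)+O(1)$, so $f$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} a)]
Apply Theorem \ref{T6} with $\Lambda'=\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
For large $A$, no bounded gap is $A$-long. Hence \emph{a)} follows from Theorem \ref{T3} \emph{b)}. In case \emph{b)}, the only $A$-long gap is the unbounded gap $J$. By Theorem \ref{T3} and Lemma \ref{L3}, the sequence is admissible if and only if $\int_Ju\,dx<\infty$. Integrating term by term, we see that this integral is comparable to $\sum(1+|\la|)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T7}]
Put $a_n:=-2^n$ and $b_n:=-2^n-2^{\alpha n}$. Constants in this proof may depend on $\alpha$. Every point of $\Lambda_\alpha\setminus\{a_n,b_n\}$ is at distance $\gtrsim2^n$ from $[b_n,a_n]$.

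Let $\alpha\ge1/2$. The sequence $\N\cup\{a_n\}$ has no $A$-long gaps for large $A$, so it carries a function $m$ satisfying \eqref{eqgood}. Let $v_n\asymp2^n$ be its mass at $a_n$. We move half of this mass to $b_n$, that is, we consider
$$
m_\alpha(z):=m(z)+\sum_n\frac{v_n}2\left(\frac1{b_n-z}-\frac1{a_n-z}\right).
$$
The series converges because $\alpha<1$, and $m_\alpha\in\M(\Lambda_\alpha)$. On $\Lambda_\alpha\setminus\{a_n,b_n\}$ its $n$th term is uniformly $O(2^{(\alpha-1)n})$. By \eqref{eqgood}, the function $m(x)-v_n/(a_n-x)$ is bounded on $[b_n,a_n]$, uniformly in $n$. Hence the coefficients of $m_\alpha$ satisfy $w_\la\asymp1$, $|F_\la|\lesssim1$ and $G_\la\lesssim1$ for $\la\in\N$, while
$$
w_\la\asymp2^n,\qquad|F_\la|\lesssim2^{(1-\alpha)n},\qquad G_\la\lesssim1+2^{(1-2\alpha)n},\qquad\la\in\{a_n,b_n\}.
$$
Since $\alpha\ge1/2$, Theorem \ref{T2} shows that $\Lambda_\alpha$ is admissible.

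Now let $\alpha<1/2$, and suppose that some $m\in\M(\Lambda_\alpha)$ has $N:=\sup N_\la<\infty$. The bounds $G_\la\le N$ give $w_\la\le Nd_\la^2$ for every $\la$. On $\N$ we therefore have $w_\la\asymp1$ and $|F_\la|\lesssim1$. The masses at $a_n$ and $b_n$ are at most $N2^{2\alpha n}$, so $\sum_{\la<0}w_\la/|\la|<\infty$. Thus $m_-(z):=\sum_{\la<0}w_\la/(\la-z)$ is bounded on $[0,\infty)$. It follows that $m-m_-$ belongs to $\M(\N)$ and its numbers $N_\la$ are bounded. By Theorem \ref{T2}, $\N$ would be admissible, contrary to Corollary \ref{C4}.
\end{proof}

\begin{remark}
Neither implication in Theorem \ref{T3} can be reversed. Since $\Lambda_{1/2}$ is admissible, Theorem \ref{T6} shows that every $\Lambda_\alpha$ satisfies \eqref{eqosc}, including those with $\alpha<1/2$. On the other hand, for any $A$ and any $0\le\alpha<1$, the gaps $(a_{n+1},b_n)$ are $A$-long for large $n$, and $H=-n\log2+O(1)$ on them.
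\end{remark}

\end{document}
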